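# Superlinear convergence of inexact proximal BFGS and SR1 methods at degenerate solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byrd, Nocedal and Oztoprak proved global convergence of inexact successive quadratic approximation when the model matrices are uniformly bounded and positive definite. They proved superlinear convergence when these matrices are exact Hessians and the Hessian at the solution is nonsingular. We remove these hypotheses for two methods that use one gradient per iteration and no Hessians.

With the classical BFGS update, convergence is global and R-superlinear on every lasso and every $\ell_1$-regularized logistic regression problem, and on a much larger class under quadratic growth. No rank, uniqueness, strict complementarity or Dennis–Moré assumption is made. With a safeguarded SR1 update, convergence is Q-superlinear under quadratic growth for every convex loss with Hölder continuous Hessian, and the error is at most $(C/k)^k$. Two examples show that the BFGS theorem cannot be upgraded to Q-superlinear convergence, and that it fails under the original inexactness test.

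## 1. The problem and known results

Consider
$$\min_x\ \phi(x)=f(x)+h(x).$$
Throughout, $f:\mathbb R^n\to\mathbb R$ is convex and $C^2$, $h$ is proper, closed and convex, and the solution set $S$ is nonempty and bounded. The level sets of $\phi$ are then compact. The model case is $h=\lambda\|\cdot\|_1$ with $\lambda>0$ and $f$ bounded below. Write $\phi^*=\min\phi$, fix $\tau>0$, and define the residual
$$F(x)=\tau^{-1}\big[x-\operatorname{prox}_{\tau h}(x-\tau\nabla f(x))\big].$$

The following conditions are assumed only where stated.

* **(QG)** $\phi(x)-\phi^*\ge\gamma\operatorname{dist}(x,S)^2$ near $S$, for some $\gamma>0$. By compactness this extends to any bounded set, with a smaller $\gamma$.
* **(H)** $\nabla^2f$ is locally Hölder continuous with some positive exponent.
* **(K)** The kernel of $\nabla^2f(x)$ does not depend on $x$.

Condition (QG) is equivalent to the Luo–Tseng error bound [4]. Condition (K) holds if $f(x)=f_0(Zx)+c^Tx$ with $\nabla^2f_0\succ0$ and an arbitrary matrix $Z$. This covers least squares, logistic and Poisson losses.

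**The original theorems.** Byrd, Nocedal and Oztoprak [2] treat $h=\lambda\|\cdot\|_1$. Their Theorem 3.1 gives $F(x_k)\to0$ if the model matrices satisfy $mI\preceq B_k\preceq MI$ with $m>0$. Their Theorems 4.4 and 4.6 give unit steps and linear, superlinear or quadratic convergence, depending on the inner tolerance. These require $B_k=\nabla^2f(x_k)$, a Lipschitz Hessian, and $\nabla^2f(x^*)\succ0$. The last condition fails whenever a regression has more features than samples, as in their RCV1 experiment.

**Methods using Hessians.** Yue, Zhou and So [18], Mordukhovich, Yuan, Zeng and Zhang [9], and Lee and Wright [5] replace nonsingularity by Lipschitzian or Hölderian error bounds. They need the Hessian, or an approximation whose error tends to zero in operator norm. Secant updates need not provide one.

**Secant methods.**

* Lee, Sun and Saunders [6] obtain superlinear convergence by assuming strong convexity, uniform spectral bounds and the Dennis–Moré condition. Recent results [7, 19] use a Dennis–Moré condition together with strong convexity, or with strict complementarity and a nonsingular reduced Hessian.
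* Ouyang and Milzarek [10] prove a Dennis–Moré condition for BFGS inside a semismooth Newton method, under a strengthened second-order condition. Powell's R-superlinear theorem for damped BFGS in nonlinear programming [12] also concerns nondegenerate solutions.
* Themelis and Patrinos [15] allow singularity for a Broyden scheme, but require differentiability properties of the residual map.
* For $h=0$, superlinear convergence of BFGS is known under strong convexity [1, 11, 13]. Without strong convexity, Ding, Jin, Yang and Zhou [3] prove an $O(1/k)$ rate with a Wolfe line search. They obtain a linear rate under the Polyak–Łojasiewicz inequality.
* The strongest result I know for degenerate composite problems is due to Wang, Fadili and Ochs [16]. They study regularized SR1 methods under the Kurdyka–Łojasiewicz inequality, which for exponent $1/2$ and convex $\phi$ is (QG). Their residual bounds are $(C/k^{1/2})^{k/2}$ with cubic subproblems and $(C/k^{1/3})^{k/2}$ with quadratic subproblems. The latter improves to $(C/k)^{k/2}$ when $h=0$. Their methods need exact stationary points of the subproblems and the Lipschitz constants of both $\nabla f$ and $\nabla^2f$. The cubic version also covers nonconvex problems.

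## 2. The method and the new results

Choose any $x_0\in\operatorname{dom}h$, any $B_0\succ0$, a parameter $\theta\in(0,\frac12)$, and tolerances
$$0\le\eta_k\le\bar\eta:=\frac{1-2\theta}{1-\theta}<1 .$$
At $x_k\notin S$ put $g_k=\nabla f(x_k)$ and
$$\ell_k(z)=f(x_k)+g_k^T(z-x_k)+h(z),\qquad q_k(z)=\ell_k(z)+\tfrac12(z-x_k)^TB_k(z-x_k).$$

**Step 1: inexact solve.** For a candidate $\hat x=x_k+d\in\operatorname{dom}h$, compute
$$p=\operatorname{prox}_{\tau h}\big(\hat x-\tau(g_k+B_kd)\big),\qquad v=(\hat x-p)/\tau,$$
$$\zeta=v-g_k-B_kd\in\partial h(p),\qquad \varepsilon=h(\hat x)-h(p)-\zeta^T(\hat x-p)\ge0 .$$
Accept $d_k=d$ if
$$\text{(T1)}\quad\|v\|\le\eta_k\|F(x_k)\|,\qquad\qquad \text{(T2)}\quad \varepsilon+v^Td\le\tfrac12\eta_k\,d^TB_kd .$$

**Step 2: line search.** Set $x_{k+1}=x_k+\alpha_kd_k$, where $\alpha_k$ is the first $\alpha$ among $1,\frac12,\frac14,\dots$ with
$$\phi(x_k)-\phi(x_k+\alpha d_k)\ge\theta\,[\ell_k(x_k)-\ell_k(x_k+\alpha d_k)].$$

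**Step 3: update.** Put $s_k=x_{k+1}-x_k$ and $y_k=g_{k+1}-g_k$. Use one of the following two rules throughout.

*BFGS.* Set
$$B_{k+1}=B_k-\frac{B_ks_ks_k^TB_k}{s_k^TB_ks_k}+\frac{y_ky_k^T}{y_k^Ts_k}.$$
By convexity this is undefined only if $y_k=0$. In that case use $\frac12B_ks_k$ in place of $y_k$ in the formula, in the spirit of Powell's damping [12].

*Safeguarded SR1.* Put $r_k=B_ks_k-y_k$. If $\alpha_k=1$ and $y_k^TB_k^{-1}y_k\le y_k^Ts_k$, set
$$B_{k+1}=B_k-\frac{r_kr_k^T}{r_k^Ts_k}+\frac{I}{(k+1)^2},$$
omitting the middle term if $r_k=0$. Otherwise *restart* with $B_{k+1}=\log(k+3)\,I$.

Test (T1) and the line search are those of [2]. Test (T2) replaces the model-decrease test of [2]. The exact minimizer of $q_k$ passes both tests. Along any minimizing sequence of $q_k$ we have $v\to0$ and $\varepsilon\to0$, while $d$ has a nonzero limit. So for $\eta_k>0$, every inner solver that drives $q_k$ to its minimum stops after finitely many steps. The method uses no problem constants.

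Write $\Delta_k=\phi(x_k)-\phi^*$. We assume that the method does not reach $S$ in finitely many steps.

**Theorem 1 (BFGS).** *Assume (K) and use the BFGS rule.*

(a) *$\Delta_k=O(1/k)$ and $F(x_k)\to0$. Under (QG), $\Delta_k\le\Delta_0e^{-ck}$ for some $c>0$.*

(b) *If (QG) holds and $\eta_k\to0$, then $\Delta_k^{1/k}\to0$. Hence $\Delta_k$, $\operatorname{dist}(x_k,S)$ and $\|F(x_k)\|$ tend to zero R-superlinearly.*

(c) *If (QG) and (H) hold and $\eta_k=O(k^{-1/2})$, then for all large $k$ we have $\alpha_k=1$ and $\Delta_k\le(C/\log k)^k$.*

(d) *If $h$ is polyhedral, for example $h=\lambda\|\cdot\|_1$, then (QG) holds automatically and the bound in (c) improves to $\Delta_k\le(C/\sqrt k)^k$.*

**Theorem 2 (SR1).** *Use the safeguarded SR1 rule. Then $\Delta_k=O(k^{-1}\log k)$. If (QG) and (H) hold, then there are finitely many restarts, $\alpha_k=1$ for large $k$, and $x_k$ converges to some $x^*\in S$. Moreover,*
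$$\|F(x_{k+1})\|\le\big(\sqrt{\eta_k}+\sqrt{\chi_k}\big)^2\|F(x_k)\|\quad\text{for some }\chi_k\ge0\text{ with }\textstyle\sum_k\chi_k<\infty .\tag{1}$$
*Under the same assumptions:*

(a) *$\|F(x_k)\|\to0$ Q-linearly, with asymptotic ratio at most $\limsup\eta_k$.*

(b) *If $\eta_k\to0$, then $\|F(x_k)\|$, $\operatorname{dist}(x_k,S)$ and $\Delta_k$ tend to zero Q-superlinearly.*

(c) *If $\eta_k=O(1/k)$, then $\|F(x_k)\|+\|x_k-x^*\|+\sqrt{\Delta_k}\le(C/k)^k$.*

**Theorem 3 (limits of Theorem 1).** *Use the BFGS rule in $\mathbb R^2$.*

(a) *There is a problem with quadratic $f$, finite $h$, a unique minimizer and (QG), on which a run with exact solves does not converge Q-superlinearly.*

(b) *If (T2) is replaced by the model-decrease test of [2], there is a run on a lasso problem that converges only linearly, although $\eta_k\to0$ geometrically.*

**What is new.** To my knowledge, Theorem 1 is the first superlinear convergence theorem for proximal BFGS that allows singular Hessians and nonisolated solutions. It assumes nothing about the matrices $B_k$, whose smallest eigenvalues can tend to zero.

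Theorem 2 recovers the linear and superlinear conclusions of [2], measured by the residual and the distance to $S$, without Hessians, nonsingularity or uniqueness. For convex composite problems it improves the bound $C^kk^{-k/4}$ of [16] to $C^kk^{-k}$ and strengthens R-superlinear to Q-superlinear convergence. It does so with inexact quadratic subproblems, a Hölder continuous Hessian and no knowledge of constants.

The constants in our bounds depend on the problem, the parameters and the initialization. We do not claim the quadratic rates available with Hessians. For BFGS we prove convergence to the set $S$, and not to a particular point of it.

## 3. Estimates valid for any positive definite matrices

Below, $c$ and $C$ denote positive constants that may change from line to line. They never depend on the iteration index or on the auxiliary parameters $\mu,\Lambda$ of Section 4. We write $\|u\|_M^2=u^TMu$ and drop the index $k$ when possible.

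Let $\mathcal L=\{\phi\le\phi(x_0)\}$, and let $\bar x_k$ be the projection of $x_k$ onto $S$. Define
$$u_k=x_k-\bar x_k,\qquad b_k=d_k^TB_kd_k,\qquad \delta_k=\ell_k(x_k)-\ell_k(x_k+d_k),$$
$$D(z,x)=f(z)-f(x)-\nabla f(x)^T(z-x)\ge0,\qquad J_k=\int_0^1\nabla^2f(x_k+ts_k)\,dt .$$
Thus $y_k=J_ks_k$.

We will use the bounds
$$\|F(x_k)\|\le C\|u_k\|,\qquad\text{and under (QG),}\qquad\|u_k\|\le C\|F(x_k)\|.\tag{2}$$
The first holds because $F$ is Lipschitz on $\mathcal L$ and vanishes on $S$. For the second, following [4], let $z=x-\tau F(x)$. The vector $F(x)-\nabla f(x)+\nabla f(z)$ lies in $\partial\phi(z)$ and has norm at most $C\|F(x)\|$. Hence
$$c\operatorname{dist}(z,S)^2\le\phi(z)-\phi^*\le C\|F(x)\|\operatorname{dist}(z,S).$$
The claim follows from $\|u\|\le\tau\|F(x)\|+\operatorname{dist}(z,S)$.

**Lemma 1.** *At each iteration $d\ne0$, and*
$$\delta\ge(1-\eta/2)\,b,\qquad \|F(x)\|^2\le C(\delta+\|Bd\|^2),\tag{3}$$
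$$\Delta\le\delta-(1-\eta/2)\,b+(v-Bd)^Tu-D(\bar x,x).\tag{4}$$
*If $\alpha_k=1$, then*
$$\Delta_{k+1}\le D(x_{k+1},x)-D(\bar x,x)-(1-\eta/2)\,b+(v-Bd)^Tu.\tag{5}$$

*Proof.* Since $\zeta\in\partial h(p)$, every $z$ satisfies
$$h(z)\ge h(\hat x)+\zeta^T(z-\hat x)-\varepsilon.\tag{6}$$
Adding the affine part of $\ell$ and using (T2) gives
$$\ell(z)\ge\phi(x)-\delta+(1-\eta/2)\,b+(v-Bd)^T(z-x).$$
We make three choices of $z$.

The choice $z=x$ gives the first inequality in (3).

For $z=x-\tau F(x)$ we have $F(x)\in\partial\ell(z)$, so $\ell(z)\le\phi(x)-\tau\|F(x)\|^2$. With (T1) this gives
$$(1-\bar\eta)\|F(x)\|^2\le\delta/\tau+\|Bd\|\,\|F(x)\|.$$
This proves the second inequality in (3), and it shows that $d\ne0$.

The choice $z=\bar x$ gives (4), because $\ell(\bar x)=\phi^*-D(\bar x,x)$. Finally, (5) follows from (4) and $\phi(\hat x)=\phi(x)-\delta+D(\hat x,x)$. ∎

**Lemma 2.** *The steps in $[0,1]$ that pass the line-search test form an interval $[0,\bar\alpha_k]$ with $\bar\alpha_k>0$. We have $\phi\le\phi(x_k)$ on the segment $I_k=[x_k,x_k+\bar\alpha_kd_k]$, and*
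$$\alpha_k\ge\bar\alpha_k/2,\qquad \Delta_k-\Delta_{k+1}\ge\theta\alpha_k\delta_k .$$
*If $M>0$ and $d_k^T\nabla^2f(z)d_k\le Mb_k$ on $I_k$, then*
$$\bar\alpha_k\ge\min\{1,\,(1-\theta)(2-\eta_k)/M\}\ge\min\{1,\,1/M\}.$$

*Proof.* The test is equivalent to
$$D(x+\alpha d,x)\le(1-\theta)[\ell(x)-\ell(x+\alpha d)].$$
The left side is convex in $\alpha$ and is $o(\alpha)$. The right side is concave, continuous on $[0,1]$, and at least $(1-\theta)\alpha\delta$, where $\delta>0$. This proves all but the last assertion.

If $\bar\alpha<1$, equality holds at $\bar\alpha$. Then $\frac12\bar\alpha^2Mb\ge(1-\theta)\bar\alpha(1-\eta/2)b$ by (3). Finally, $(1-\theta)(2-\bar\eta)=1$. ∎

**Lemma 3.** *Put $t_k=\|B_kd_k\|^2/b_k$ and $\Sigma_K=\sum_{k<K}\alpha_k/(1+t_k)$. Then $\Delta_K\le C/\Sigma_K$. Under (QG), $\Delta_K\le\Delta_0e^{-c\Sigma_K}$.*

*Proof.* By (3) we have $\|Bd\|^2\le2t\delta$. So (3), (4) and (T1) give
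$$\Delta\le\delta+C\sqrt{(1+t)\delta}\,\|u\|.$$
Since $\|u\|$ and $\Delta$ are bounded, $(1+t)\delta\ge c\Delta^2$. Lemma 2 then gives $1/\Delta_{k+1}-1/\Delta_k\ge c\alpha_k/(1+t_k)$, and we sum over $k$.

Under (QG) we have $\|u\|^2\le C\Delta$, so $(1+t)\delta\ge c\Delta$. Hence $\Delta_{k+1}\le[1-c\alpha_k/(1+t_k)]\Delta_k$. ∎

## 4. Proof of Theorem 1

The classical proof [1] uses a trace and log-determinant potential weighted by the inverse of the limiting Hessian. That inverse does not exist here, so we separate the two roles of the potential. A compression of $B_k^{-1}$ to the range of the Hessian controls the step length. A shifted trace controls the objective gap through (5).

By (K), $\nabla f$ is invariant under translations along the common kernel, and hence so is $\nabla^2f$. The function $f$ is affine on every segment in $S$, because $f$ and $h$ are convex and their sum is constant there. So differences of solutions lie in the kernel, and $A:=\nabla^2f(x^*)$ is the same for all $x^*\in S$.

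Let $\omega_k\ge0$ be the least number such that
$$e^{-\omega_k}A\preceq\nabla^2f(z)\preceq e^{\omega_k}A\qquad\text{whenever }\phi(z)\le\phi(x_k).$$
By (K) and compactness, $\omega_k\le\omega_0<\infty$, and $\omega_k\to0$ if $\Delta_k\to0$. Put
$$\Omega_K=1+\sum_{k<K}\omega_k,\qquad \beta_k=\log\max\{1,\;d_k^TAd_k/b_k\}.$$
Apply Lemma 2 with $M=e^{\omega_k+\beta_k}$, and note that $1-\eta/2\ge e^{-\eta}$ on $[0,1]$. This gives
$$\alpha_k\ge ce^{-\beta_k},\qquad\text{and}\qquad\alpha_k=1\ \text{ if }\ \omega_k+\beta_k+\eta_k\le\log(2-2\theta).\tag{7}$$

### 4.1 Two potentials

For $\mu\in(0,1]$ put $W=(A+\mu I)^{-1}$ and
$$T_k=\begin{cases}\|B_kd_k\|_W^2/b_k,&y_k\ne0,\\[2pt] \frac12\|B_kd_k\|_W^2/b_k,&y_k=0.\end{cases}$$

**Lemma 4.** $\displaystyle\sum_{k<K}(T_k-1)\le C/\mu+C\sum_{k<K}\omega_k$.

*Proof.* From $0\preceq J_k\preceq e^{\omega_k}W^{-1}$ we get $J_kWJ_k\preceq e^{\omega_k}J_k$. Hence $y_k^TWy_k\le e^{\omega_k}y_k^Ts_k$. In both cases of the update it follows that
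$$\operatorname{tr}(WB_{k+1})\le\operatorname{tr}(WB_k)-T_k+e^{\omega_k}.$$
Sum this inequality. Then use $\operatorname{tr}(WB_K)\ge0$, $\operatorname{tr}(WB_0)\le\operatorname{tr}(B_0)/\mu$ and $e^{\omega_k}-1\le C\omega_k$. ∎

**Lemma 5.** $\displaystyle\sum_{k<K}\frac{\beta_k^2}{2+\beta_k}\le C\Omega_K$ *and* $\displaystyle\sum_{k<K}\beta_k\le C\sqrt{K\Omega_K}$.

*Proof.* If $A=0$, all $\beta_k$ vanish. Otherwise write $A=UU^T$ with $U$ of full column rank, and set
$$G_k=(U^TB_k^{-1}U)^{-1}.$$
The matrix $B_k^{-1/2}UG_kU^TB_k^{-1/2}$ is an orthogonal projector, so $UG_kU^T\preceq B_k$.

We can write $J_k=U\tilde JU^T$ with $e^{-\omega}I\preceq\tilde J\preceq e^{\omega}I$. Put $\tilde s=U^Ts$ and $\tilde y=\tilde J\tilde s$. Then $y=U\tilde y$ and $y^Ts=\tilde y^T\tilde s$.

If $y=0$, then $\tilde s=0$ and $\beta_k=0$. In this case $B_{k+1}^{-1}=B_k^{-1}+ss^T/(s^TB_ks)$, so $G_{k+1}=G_k$.

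If $y\neq0$, the inverse form of the update is
$$B_{k+1}^{-1}=\Big(I-\frac{sy^T}{y^Ts}\Big)B_k^{-1}\Big(I-\frac{ys^T}{y^Ts}\Big)+\frac{ss^T}{y^Ts}.$$
We also have $(I-ys^T/y^Ts)\,U=U\,(I-\tilde y\tilde s^T/\tilde y^T\tilde s)$. Therefore $G_{k+1}$ is exactly the BFGS update of $G_k$ with the pair $(\tilde s,\tilde y)$.

Let $\psi(G)=\operatorname{tr}G-\log\det G>0$ be the potential of [1], and put
$$\rho=\frac{\|\tilde s\|^2}{\tilde s^TG_k\tilde s}\ge\frac{d^TAd}{b}.$$
The trace and determinant formulas for BFGS, together with Cauchy–Schwarz, give
$$\begin{aligned}\psi(G_{k+1})-\psi(G_k)&=\frac{\|\tilde y\|^2}{\tilde y^T\tilde s}-\frac{\|G_k\tilde s\|^2}{\tilde s^TG_k\tilde s}-\log\frac{\tilde y^T\tilde s}{\tilde s^TG_k\tilde s}\\&\le(e^\omega-1+\omega)-(\log\rho+\rho^{-1}-1).\end{aligned}$$
The last bracket is nonnegative, and it is increasing for $\rho\ge1$. So it is at least $\beta+e^{-\beta}-1$. This is at least $\beta^2/(2+\beta)$, because $e^{-\beta}\ge(2-\beta)/(2+\beta)$. Summing proves the first claim.

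For $R=\sum_{k<K}\beta_k$, Cauchy–Schwarz now gives $R^2\le C\Omega_K(2K+R)$. Since $\Omega_K\le CK$, the second claim follows. ∎

**Proof of Theorem 1(a).** Lemma 4 with $\mu=1$ gives $\sum_{k<K}t_k\le CK$, and Lemma 5 gives $\sum_{k<K}\beta_k\le CK$. By (7) and Jensen's inequality,
$$\Sigma_K\ge c\sum_{k<K}e^{-\beta_k-t_k}\ge cK .$$
Lemma 3 gives both rates. By compactness $u_k\to0$, so $F(x_k)\to0$ by (2). ∎

### 4.2 Polyhedral regularizers

This step follows the argument of Luo and Tseng [8]. Let $h$ be polyhedral, fix $x^*\in S$, and put
$$\tilde h(x)=h(x)-h(x^*)+\nabla f(x^*)^T(x-x^*)\ge0 .$$
Then $\phi(x)-\phi^*=D(x,x^*)+\tilde h(x)$. By (K),
$$S=\{x:\ A(x-x^*)=0,\ \tilde h(x)\le0\}.$$
Hoffman's bound states that the distance to a nonempty polyhedron is at most a constant times the violation of its defining linear constraints. It gives
$$\operatorname{dist}(x,S)\le C\big(\|x-x^*\|_A+\tilde h(x)\big)\qquad(x\in\operatorname{dom}h).$$
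On $\mathcal L$ we have $\|x-x^*\|_A^2\le CD(x,x^*)$ and $\tilde h\le\Delta_0$. Outside $\mathcal L$ we have $\phi-\phi^*>\Delta_0$. Hence (QG) holds. Since $\|x_k-x^*\|_A=\|u_k\|_A$, we also obtain
$$\|u_k\|^2\le C\big(\|u_k\|_A^2+\Delta_k^2\big).\tag{8}$$

### 4.3 The shifted trace controls the objective gap

**Lemma 6.** *Assume (QG), and put $E_k=\omega_k+\beta_k+\eta_k+\mu$. There is a constant $C_1>0$, independent of $k$ and $\mu$, such that $X_k=T_k-1+C_1E_k$ satisfies*
$$\Delta_{k+1}\le C\big(\max\{X_k,0\}+\nu_k\big)\Delta_k$$
*with $\nu_k=\mu+\eta_k$. If $h$ is polyhedral, this also holds with $\nu_k=\Delta_k$.*

*Proof.* We will choose a small constant $E_*\in(0,\log(2-2\theta)]$ and take $C_1\ge2/E_*$. If $E_k>E_*$, then $X_k\ge1$, and the claim follows from $\Delta_{k+1}\le\Delta_k$.

Suppose that $E_k\le E_*$. Then $\alpha_k=1$ by (7), and $b\le2\delta\le2\Delta/\theta$. By the definitions of $\omega$ and $\beta$, and by (T1) and (2),
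$$D(x_{k+1},x)\le\tfrac12e^{\omega+\beta}b,\qquad D(\bar x,x)\ge\tfrac12e^{-\omega}\|u\|_A^2,\qquad v^Tu\le C\eta\|u\|^2 .$$
Substituting into (5) gives
$$\Delta_{k+1}\le\tfrac b2(e^{\omega+\beta}-2+\eta)-(Bd)^Tu-\tfrac12e^{-\omega}\|u\|_{A+\mu I}^2+C(\mu+\eta)\|u\|^2 .$$
By (QG), the last term is at most $C(\mu+\eta)\Delta$. In the polyhedral case, (8) also bounds it by $CE\|u\|_A^2+C\Delta^2$. So for either choice of $\nu$ there is a constant $C_2\ge1$ such that, with $a=1-C_2E$,
$$\Delta_{k+1}\le-\tfrac a2\,b-(Bd)^Tu-\tfrac a2\|u\|_{A+\mu I}^2+C\nu\Delta .$$
Choose $E_*\le1/(2C_2)$, so that $a\ge\frac12$ and $C_1\ge2C_2$. By Young's inequality, the two middle terms sum to at most $\|Bd\|_W^2/(2a)$. If $y\ne0$, we obtain
$$\Delta_{k+1}\le\frac b{2a}(T-a^2)+C\nu\Delta .$$
If $y=0$, then $D(x_{k+1},x)=0$, so the term $-\frac a2b$ can be replaced by $-ab$. In this case $\|Bd\|_W^2=2Tb$, and the same bound holds with its first term doubled.

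Finally, $T-a^2\le T-1+2C_2E\le X$ and $b\le2\Delta/\theta$. ∎

Lemmas 4 and 5 bound the sum of the $X_k$, but not the sum of their positive parts. The following inequality closes this gap. For $\Lambda\ge1$, $X\ge-1$ and $0\le\nu\le\Lambda^{-1}e^{-\Lambda}$,
$$\max\{X,0\}+\nu\le\Lambda^{-1}e^{\Lambda X}.\tag{9}$$
For $X\ge0$ it follows from $e^{\Lambda X}\ge1+\Lambda X$. For $X<0$ it follows from $e^{\Lambda X}\ge e^{-\Lambda}$.

Suppose that $k_0\le K$ and that $\nu_k\le\Lambda^{-1}e^{-\Lambda}$ for $k_0\le k<K$. Since $X_k\ge-1$, Lemma 6 and (9) give
$$\Delta_K\le\Delta_0\,(C/\Lambda)^{K-k_0}\exp\Big(\Lambda k_0+\Lambda\sum_{k<K}X_k\Big).$$
We may take $C\ge1$. Using $\Lambda^{k_0}\le e^{\Lambda k_0}$ and Lemma 4, we arrive at
$$\Delta_K\le\Delta_0\Big(\frac C\Lambda\Big)^{K}\exp\Big\{C\Lambda\Big[k_0+\frac1\mu+K\mu+\sum_{k<K}(\omega_k+\beta_k+\eta_k)\Big]\Big\}.\tag{10}$$
The parameters $\mu$ and $\Lambda$ occur only in the analysis, so they may depend on $K$.

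**Proof of Theorem 1(b).** By (a), $\omega_k\to0$, so $\Omega_K=o(K)$. By Lemma 5 the sum in (10) is $o(K)$. Fix $\Lambda\ge1$ and take $\mu=\frac12\Lambda^{-1}e^{-\Lambda}$. Choose $k_0$ so that $\eta_k\le\mu$ for $k\ge k_0$. Since $\Lambda\mu\le1$, (10) gives
$$\limsup_K\Delta_K^{1/K}\le C/\Lambda .$$
Let $\Lambda\to\infty$. The statements about the distance and the residual follow from (QG) and (2). ∎

**Proof of Theorem 1(c) and (d).** By (a), (QG), (H) and (K), $\omega_k$ decays geometrically. So $\Omega_K$ is bounded. Lemma 5 gives $\beta_k\to0$, and (7) gives $\alpha_k=1$ for large $k$. Lemma 5 also shows that the sum in (10) is $O(\sqrt K)$.

Let $K$ be large and take $\mu=K^{-1/2}$.

* For general $h$, take $k_0=\lceil\sqrt K\rceil$. Then $\nu_k\le CK^{-1/4}$ for $k\ge k_0$, so $\Lambda=\frac15\log K$ is admissible.
* For polyhedral $h$, use $\nu_k=\Delta_k\le\Delta_0e^{-ck}$. Then $\Lambda=\sqrt K$ is admissible with some $k_0=O(\sqrt K)$.

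In both cases the exponent in (10) is $O(K)$, so $\Delta_K\le(C/\Lambda)^K$. ∎

## 5. Proof of Theorem 2

The idea of keeping a quasi-Newton matrix above the Hessian and following its trace comes from [14, 17, 16]. The new ingredients are a restart rule that needs no constants, and estimate (12). That estimate makes the contraction factor linear in the trace decrement, rather than in its square root.

**Step 1: global convergence.** Suppose that the SR1 test passes. Then
$$r^TB^{-1}r=s^TBs-2y^Ts+y^TB^{-1}y\le r^Ts .$$
So if $r\ne0$, then $r^Ts>0$ and $B-rr^T/r^Ts\succeq0$. It follows that
$$k^{-2}I\preceq B_k\preceq C\log(k+2)\,I\qquad(k\ge1).$$

A non-unit step causes a restart. After a restart at a large index, $B_{k+1}\succeq\nabla^2f$ on $\mathcal L$, so $\alpha_{k+1}=1$ by Lemma 2. Thus at least one of any two consecutive late steps is a unit step. Since $t_k\le\|B_k\|$, we get $\Sigma_K\ge cK/\log(K+2)$. Lemma 3 gives $\Delta_K=O(K^{-1}\log K)$.

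**Step 2: finitely many restarts.** Assume (QG) and (H) from now on. By Lemma 3, $\Delta_k$ decays faster than any power of $k$. By (3) and Lemma 2,
$$\|s_k\|^2\le k^2\alpha_k^2b_k\le2k^2\Delta_k/\theta.\tag{11}$$
So $x_k$ converges to some $x^*\in S$, also faster than any power of $k$.

Put $A=\nabla^2f(x^*)$ and $\sigma_k=\max_{z\in I_k}\|\nabla^2f(z)-A\|$. The segment $I_k$ has length at most $2\|s_k\|$, so (H) gives $\sigma_k=o(k^{-2})$.

For large $k$, consider the property
$$(P_k)\qquad B_k\succeq A+\sigma_kI .$$
A restart at a large index $k$ establishes $(P_{k+1})$.

Suppose that $(P_k)$ holds. Then $\alpha_k=1$ by Lemma 2 with $M=1$. Also $0\preceq J_k\preceq B_k$, so $J_kB_k^{-1}J_k\preceq J_k$ and the SR1 test passes. With $N=B_k-J_k\succeq0$ we have $r=Ns$ and $N-rr^T/r^Ts\succeq0$. Therefore, for large $k$,
$$B_{k+1}\succeq J_k+(k+1)^{-2}I\succeq A+\big[(k+1)^{-2}-\sigma_k\big]I\succeq A+\sigma_{k+1}I .$$
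So $(P_k)$ persists and prevents further restarts. At most one restart occurs beyond a sufficiently large index.

Hence for all large $k$ the step is a unit step and the SR1 formula is used. For these $k$ let $\kappa_k=\|r_k\|^2/r_k^Ts_k$, with $\kappa_k=0$ if $r_k=0$. Then
$$\operatorname{tr}B_{k+1}=\operatorname{tr}B_k-\kappa_k+(k+1)^{-2}.$$
It follows that $(B_k)$ is bounded and $\sum\kappa_k<\infty$.

**Step 3: the contraction estimate.** Let $k$ be large, so that $s=d$ and $y^Ts\le b$. Then
$$D(x_{k+1},x)\le\tfrac12y^Ts+\sigma_k\|s\|^2\le(\tfrac12+k^2\sigma_k)\,b .$$
Insert this into (5), and use $\Delta_{k+1}\ge0$, $\|v\|\le C\|u\|$ and $\|Bd\|\le C\sqrt b$. We obtain
$$\big(\tfrac12(1-\bar\eta)-o(1)\big)\,b\le C\|u\|^2+C\sqrt b\,\|u\|.$$
Hence $b\le C\|u\|^2$.

Next, $\nabla f(x_{k+1})+\zeta=v-r$. Convexity of $f$ and (6), both applied at $z=\bar x$, give $\Delta_{k+1}\le(v-r)^T(s+u)+\varepsilon$. By (T1), (T2), (2) and the bound on $b$,
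$$\Delta_{k+1}+r^Ts\le\|r\|\,\|u\|+C\eta\|u\|^2.\tag{12}$$
Multiply by $\kappa$ and drop $\Delta_{k+1}$. This gives $\|r\|^2\le\kappa\|r\|\|u\|+C\kappa\eta\|u\|^2$, and therefore
$$\|r\|\le\big(\kappa+C\sqrt{\kappa\eta}\big)\|u\|.\tag{13}$$
The proximal map is nonexpansive, so $\|F(x_{k+1})-v\|\le\|r\|$. With (T1) and (2),
$$\|F(x_{k+1})\|\le\big(\eta_k+C\sqrt{\kappa_k\eta_k}+C\kappa_k\big)\|F(x_k)\| .$$
This proves (1), with $\chi_k$ a constant multiple of $\kappa_k$ for large $k$. The finitely many earlier $\chi_k$ can be chosen as large as needed.

**Step 4: consequences.** Part (a) follows from (1). The claims in (b) about the residual and the distance follow from (1) and (2). The claim about $\Delta_k$ follows from (12), (13) and (QG), which give
$$\Delta_{k+1}\le C(\kappa_k+\eta_k)\|u_k\|^2\le C(\kappa_k+\eta_k)\Delta_k.\tag{14}$$

For (c), let $\eta_k\le C/(k+1)$. By (1) and the arithmetic–geometric mean inequality,
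$$\frac{\|F(x_K)\|}{\|F(x_0)\|}\le\frac{C^K}{K!}\prod_{k<K}\big(1+(k+1)\chi_k\big)\le\frac{C^K}{K!}\Big(1+\sum_k\chi_k\Big)^K\le(C/K)^K .$$
The bound on $\sqrt{\Delta_K}$ now follows from (2) and (14). The bound on $\|x_K-x^*\|$ follows by summing the bounds on $\|s_k\|$ from (11). In both cases polynomial factors are absorbed into $C^K$. ∎

## 6. Proof of Theorem 3

Both examples have the constant Hessian $A=\operatorname{diag}(1,0)$ in suitable orthonormal coordinates. Given $a_0>0$ and real numbers $c_{-1},c_0,c_1,\dots$, put
$$m_k=(1,c_k),\qquad w_k=(-c_{k-1},1),\qquad a_{k+1}=a_k+(c_k-c_{k-1})^2,\qquad B_k=A+\frac{w_kw_k^T}{a_k}.$$

Suppose that $s_k$ is a nonzero multiple of $m_k$ and $y_k=As_k$. Then BFGS maps $B_k$ to $B_{k+1}$. To see this, note that $y_ky_k^T/y_k^Ts_k=A$, $\det B_k=1/a_k$ and $m_k^TB_km_k=a_{k+1}/a_k$. In dimension two,
$$B_k-\frac{B_km_km_k^TB_k}{m_k^TB_km_k}=\frac{\det B_k}{m_k^TB_km_k}\,w_{k+1}w_{k+1}^T=\frac{w_{k+1}w_{k+1}^T}{a_{k+1}}.$$
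In both examples $a_k\to\infty$, so the spectral hypothesis of [2] fails.

### (a) Failure of Q-superlinear convergence

Let $f(x)=\frac12x^TAx$, $a_0=9$ and $c_{-1}=0$. Let $c_k$ equal $1$, $\sqrt{a_k}$ or $0$ according as $k\equiv0,1$ or $2\pmod 3$.

*The steps.* The slopes $c_{k-1}$ and $c_{k+1}$ lie in two different sets among $\{0\}$, $\{1\}$ and $[3,\infty)$. Hence
$$|w_k^Tm_{k+1}|=|c_{k+1}-c_{k-1}|\ge\|w_k\|\,\|m_{k+1}\|/\sqrt5 .$$
Set $s_0=m_0$. Given $s_k$, put $\xi_{k+1}=-w_kw_k^Ts_k/a_k$, which is nonzero. Let $s_{k+1}$ be the multiple of $m_{k+1}$ with $\|s_{k+1}\|=\|\xi_{k+1}\|/100$ and $\xi_{k+1}^Ts_{k+1}<0$. Then
$$\xi_k^Ts_k\le-44\|s_k\|^2\qquad(k\ge1).$$

For $k\equiv2$, write $c=c_{k-1}\ge3$. Then $a_k=c^2+(c-1)^2$ lies between $\|w_k\|^2=c^2+1$ and $2c^2$. Thus
$$\|\xi_{k+1}\|=\frac{c\sqrt{c^2+1}}{a_k}\|s_k\|\ge\tfrac12\|s_k\|\qquad(k\equiv2).\tag{15}$$
For the other indices, $\|w_k\|^2\le2\le a_k$. So $\|\xi_{k+1}\|\le\|s_k\|$ for every $k$, and $\sum_{j>k}\|s_j\|\le\|s_k\|/99$.

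Define $x_k=-\sum_{j\ge k}s_j$. Then $\|x_k\|$ lies between $0.98\|s_k\|$ and $1.02\|s_k\|$, and so does $\|x_j-x_k\|$ for $j>k$.

*The regularizer.* Put
$$l_k(x)=2\|x_k\|^2+(\xi_k-Ax_k)^T(x-x_k),\qquad h(x)=\max\Big\{2\|x\|^2,\ \sup_{k\ge1}l_k(x)\Big\}.$$
The function $h$ is finite and convex. For $j>k$,
$$l_k(x_j)\le\big(3\cdot1.02^2-44+\tfrac{100}{99}\big)\|s_k\|^2<0 ,$$
and letting $j\to\infty$ gives $l_k(0)\le0$. For $j<k$ we have $\|\xi_k\|\le\|s_j\|$ and $\|x_k\|\le\|s_j\|/99$, so
$$l_k(x_j)\le1.1\|s_j\|^2<2\|x_j\|^2 .$$
Therefore $h(0)=0$, and $h(x_k)=l_k(x_k)=2\|x_k\|^2$ for $k\ge1$. In particular $\xi_k-Ax_k\in\partial h(x_k)$. Also $S=\{0\}$, and (QG) holds.

*The run.* We have
$$-(Ax_k+B_ks_k)=\xi_{k+1}-Ax_{k+1}\in\partial h(x_{k+1}).$$
So $x_{k+1}$ is the exact minimizer of $q_k$. Since $B_k\succeq A$, Lemma 2 shows that the unit step is accepted. The method therefore generates the sequence $(x_k,B_k)$.

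By (15), $\|x_{k+1}\|\ge\|x_k\|/250$ for every $k\equiv2\pmod3$. Moreover $\|F(x_k)\|$ is comparable to $\|x_k\|$, and $\Delta_k$ is comparable to $\|x_k\|^2$. None of the three sequences converges Q-superlinearly. ∎

### (b) Failure under the original inexactness test

Take $\theta=0.1$ and
$$\phi(x)=\tfrac14\big(x^{(1)}+x^{(2)}-4\big)^2+\|x\|_1 .$$
Use orthonormal coordinates centered at $(1,1)$, with first axis in the direction $(1,1)$. Near the center, $\phi=3+\frac12z^2$, where $z$ is the first coordinate. For nearby points and small steps, $F(x_k)=(z_k,0)$ and $v=(z_k,0)+B_kd$.

Take $a_k=(5/4)^{2k}$ and $c_k=\frac5{12}(-5/4)^k$. These satisfy the recursion for $a_k$, and
$$B_km_k=\big(\tfrac54,\ \tfrac34(-\tfrac45)^k\big).$$
Choose $d_k=-\frac45z_km_k$. Then $v=\big(0,-\frac35(-\frac45)^kz_k\big)$. So (T1) holds with $\eta_k=\frac35(\frac45)^k$.

Direct computation gives $\delta_k=\frac45z_k^2$ and $b_k=z_k^2$. The model $q_k$ therefore decreases by $\frac38\delta_k$. This satisfies the simple-decrease test of [2], and also its sufficient-decrease test with any parameter up to $\frac38$. The objective decreases by $\frac35\delta_k$, so the unit step is accepted.

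Thus $z_{k+1}=z_k/5$ and $\|d_k\|\le C4^{-k}|z_0|$. For small $z_0\ne0$ and an initial point near the center, the whole run stays in the region where these formulas are valid. It satisfies $\Delta_{k+1}=\Delta_k/25$ for all $k$. ∎
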